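\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\begin{document}

\title{On reentrant superconductivity in a non-Fermi liquid:\\
sharp bounds from spectral positivity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The ladder pairing instability is considered for an arbitrary positive,
temperature independent spectral function. We show that every pair
susceptibility is an average of those of two-pole spectra, and that every
such average occurs. It follows that heating can lower the critical
coupling $g_c$ at most by the factor $u_*\approx1.19968$, where
$u_*\tanh u_*=1$, and that $d\ln g_c/d\ln T$ lies between
$-\gamma_*\approx-0.238$ and $1$. These constants are optimal. The first
bound extends to any instantaneous interaction, to disordered systems with
on-site attraction, and to the gap equation. For a spectral function
homogeneous of degree $\alpha$, the proposed law
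$g_c\propto T^{-2(1+\alpha)}$ fails at every temperature once
$\alpha>-0.88$. We give a necessary and sufficient condition for a
threshold coupling $g_0>0$. For Luttinger-like spectra we derive
$1/g_c\simeq1/g_0-aT^{2(1+\alpha)}$. The amplitude is always positive for
$\alpha<-1/2$, while for each $-1/2<\alpha<1$ it can be negative, which
gives a reentrant transition.
\end{abstract}

The possibility of pairing in a metal without quasiparticles has been
discussed since the first non-Fermi liquid descriptions of the cuprates
\cite{MFL,CSAS}. Balatsky \cite{B} posed the problem in terms of the
single particle spectral function alone. He took it to be homogeneous of
degree $\alpha$, summed the ladder, and obtained the critical coupling
\begin{equation}
g_c(T)=(W/T)^{2(1+\alpha)},
\label{old}
\end{equation}
where $W$ is the range of scaling. The derivation assumes that a rescaled
momentum integral converges, and was not meant for the lowest
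temperatures. For $\alpha>-1$ he inferred a threshold coupling, and noted
that the negative slope of Eq.~(\ref{old}) may cause reentrance.

The threshold was later worked out for particular Luttinger-type Green's
functions by Sudb{\o} \cite{Sud} and by Yin and Chakravarty \cite{YC}.
Setty \cite{Set} treated a model with a surface of Green's function zeros.
For a general scaling function the closest work is that of Phillips,
Langley and Hutasoit \cite{PLH}. They argued that a suppression of low
energy weight favors a negative slope, recovered the slope of
Eq.~(\ref{old}) on neglecting a cutoff term, and concluded that for
$\alpha>0$ the transition temperature generally rises as the coupling is
lowered. To our knowledge no bound on the size of this effect has been
given. Other work concerns different models, in which one postulates
scaling of the pair susceptibility itself \cite{SZ} or solves Eliashberg
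equations with a retarded interaction \cite{AC,WWT,Rens}.

In this note we find all the curves $g_c(T)$ that the ladder problem of
\cite{B,PLH} allows. The only input is the positivity of the spectral
function. No scaling form or convergence assumption is needed, and the
high energy weight is arbitrary. We then return to homogeneous spectra and
derive the law which replaces Eq.~(\ref{old}). As in \cite{B,PLH}, vertex
corrections are omitted and the spectral function does not depend on
temperature.

Let $\xi=v_F(k-k_F)$ run over the shell $|\xi|\le W$. We write
\begin{equation}
G(\xi,z)=\int\frac{A(\xi,x)\,dx}{x-z},\qquad
A\ge0,\qquad\int A(\xi,x)\,dx=1 .
\label{G}
\end{equation}
Delta functions in $A$ are allowed. By time reversal the two members of a
pair have the same $A$. For an $s$-wave attraction of dimensionless
strength $g$, the normal state is unstable when $g>g_c(T)=1/\chi(T)$, where
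\begin{equation}
\chi(T)=\int_{-W}^{W}d\xi\,\chi_\xi(T),\qquad
\chi_\xi(T)=T\sum_n|G(\xi,i\omega_n)|^2,
\label{chi}
\end{equation}
and $\omega_n=(2n+1)\pi T$. The basic example for us is the two-pole
spectrum of a half-filled Hubbard atom,
$A=\frac12[\delta(x-E)+\delta(x+E)]$, for which $|G|^2$ equals
\begin{equation}
D_E(\omega)=\frac{\omega^2}{(\omega^2+E^2)^2}.
\end{equation}

We first show that every spectral function reduces to this example. Fix
$\xi$ and omit it from the notation. From Eq.~(\ref{G}),
\begin{equation}
|G(i\omega)|^2=\iint dx\,dy\,A(x)A(y)\,
\frac{xy+\omega^2}{(x^2+\omega^2)(y^2+\omega^2)} .
\label{double}
\end{equation}
The kernel is symmetric, so it suffices to examine $|y|\le|x|$. Put
$r=y/x\in[-1,1]$, with $r=0$ if $x=y=0$. The kernel equals
\begin{equation}
\frac{r}{y^2+\omega^2}
+\frac{(1-r)\,\omega^2}{(x^2+\omega^2)(y^2+\omega^2)}
=\int_0^{|y|}\frac{2E\,dE}{xy}\,D_E(\omega)
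+(1-r)\int U_{xy}(dE)\,D_E(\omega).
\label{split}
\end{equation}
Here $U_{xy}$ is the probability distribution under which $E^2$ is uniform
between $y^2$ and $x^2$ (a point mass if these coincide), and the first
term is zero if $y=0$. The integral over $U_{xy}$ is the usual Feynman
parametrization, which also underlies the classical product rule for
Stieltjes transforms \cite{HW}.

The second term in Eq.~(\ref{split}) has a nonnegative weight. The first
has the sign of $xy$, but it factorizes, and after integration over $x$
and $y$ its weight is a square. The two weights have masses $r$ and $1-r$,
so all integrals converge absolutely and the total mass is one. Thus
\begin{gather}
|G(i\omega)|^2=\int P(dE)\,D_E(\omega),
\label{rep}\\
P(dE)=2E\,R(E)^2\,dE+\iint dx\,dy\,A(x)A(y)\,(1-r)\,U_{xy}(dE),
\label{P}
\end{gather}
where $R(E)=\int_{|x|>E}A(x)\,dx/x$, and $P$ is a {\em probability}
measure on $[0,\infty)$.

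The frequency sum follows from
$D_E=\partial_{E^2}[E^2/(\omega^2+E^2)]$ and
$T\sum_n(\omega_n^2+E^2)^{-1}=\tanh(E/2T)/2E$. Restoring $\xi$ and writing
${\cal P}=\int d\xi\,P_\xi$, we obtain
\begin{equation}
\chi(T)=\int{\cal P}(dE)\,\frac{\psi(E/2T)}{4E},\qquad
\psi(u)=\frac{d}{du}(u\tanh u)=\tanh u+\frac{u}{\cosh^2u}.
\label{mix}
\end{equation}
At $E=0$ the integrand means $1/4T$. Conversely, any positive measure
${\cal P}$ of mass $2W$ arises from two-pole spectra, by letting $E(\xi)$
run through its quantiles. Therefore {\em the possible pair
susceptibilities are exactly the functions (\ref{mix}) with ${\cal P}\ge0$
of mass $2W$}.

Now $\psi'(u)=2(1-u\tanh u)/\cosh^2u$. Let $u_*\approx1.19968$ be the
positive root of $u\tanh u=1$. Then $\psi$ rises from $0$ to
\[
\psi(u_*)=1/u_*+u_*(1-1/u_*^2)=u_*,
\]
and afterwards falls to $1$. If $u\le v\le u_*$ we have
$\psi(u)\le\psi(v)$, and if $v>u_*$ we have $\psi(v)>1$. In both cases
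$\psi(u)\le u_*\psi(v)$ for $u\le v$. Dominated convergence, or Fatou's
lemma if the limit is infinite, also gives
\[
\chi(0)\equiv\lim_{T\to0}\chi(T)=\int\frac{{\cal P}(dE)}{4E}
=\frac1\pi\int d\xi\int_0^\infty d\omega\,|G(\xi,i\omega)|^2 .
\]
We conclude that, {\em for every spectral function},
\begin{equation}
\chi(T_2)\le u_*\,\chi(T_1),\quad\mbox{that is}\quad
g_c(T_2)\ge g_c(T_1)/u_*,\qquad 0\le T_1\le T_2 .
\label{main}
\end{equation}
The same inequality holds for each $\chi_\xi$. Equations (\ref{mix}) and
(\ref{main}) are our main result. With $g_0=g_c(0)$ and
$g_{min}=\inf_Tg_c(T)$, they give
\begin{equation}
g_0/u_*\le g_{min}\le g_0,\qquad 1/u_*\approx0.8336 .
\label{window}
\end{equation}
A normal ground state can thus give way to superconductivity on heating
only if the coupling is within $17\%$ of $g_0$. The constant is optimal,
since a two-pole spectrum with $E$ independent of $\xi$ gives equality at
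$T_1=0$, $T_2=E/2u_*$.

There is also a local version. Differentiating Eq.~(\ref{mix}), we see
that $d\ln g_c/d\ln T$ is an average, with a positive weight, of
\[
\frac{u\psi'(u)}{\psi(u)}=\frac{2u(1-u\tanh u)}{u+\sinh u\cosh u}.
\]
This function has its maximum $1$ at $u=0$. Call its minimum $-\gamma_*$.
It lies near $u=1.95$, and $\gamma_*\approx0.238$. Hence the
$\beta$-function obeys
\begin{equation}
-\gamma_*\le\frac{d\ln g_c}{d\ln T}\le1 ,
\label{beta}
\end{equation}
and two-pole spectra attain both limits. The slope of Eq.~(\ref{old}) is
$-2(1+\alpha)$. It {\em cannot occur at any temperature} if
$\alpha>-1+\gamma_*/2\approx-0.881$, which includes the whole range
$\alpha>0$ considered in \cite{PLH}. For the remaining $\alpha>-1$,
Eq.~(\ref{main}) confines such a law to an interval with
$T_2/T_1\le u_*^{1/(2+2\alpha)}$.

We next decide when there is a threshold at all. Let $w_\xi(E)$ be the
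weight of $A(\xi,x)$ in $|x|\le E$, and define
\begin{equation}
I=\int_{-W}^Wd\xi\int_0^\infty\frac{dE}{E^2}\,w_\xi(E)^2
=\int d\xi\iint dx\,dy\,\frac{A(\xi,x)A(\xi,y)}{\max(|x|,|y|)} .
\end{equation}
Let $J$ be the same integral with $|x|+|y|$ in the denominator, so that
$I/2\le J\le I$. Apply $\pi^{-1}\int d\xi\int_0^\infty d\omega$ to
Eq.~(\ref{double}). The term with $\omega^2$ in the numerator is
$({\rm Im}\,G)^2$ and gives $J/2$. The term with $xy$ is
$({\rm Re}\,G)^2\ge0$, and replacing $xy$ by $|xy|$ shows that it gives at
most $J/2$. So $I/4\le\chi(0)\le I$, and by Eq.~(\ref{window})
\begin{equation}
\frac{1}{u_*I}\le g_{min}\le\frac4I .
\label{crit}
\end{equation}
{\em An arbitrarily weak attraction produces an instability if and only if
$I=\infty$.}

Suppose now that in the window $|\xi|,|x|\le W$ the spectral function is
nonzero and satisfies
\begin{equation}
A(\Lambda\xi,\Lambda x)=\Lambda^\alpha A(\xi,x),\qquad0<\Lambda\le1 .
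\label{hom}
\end{equation}
Then $w_{\Lambda\xi}(\Lambda E)=\Lambda^{1+\alpha}w_\xi(E)$ in the window.
For $\alpha<-1$ this would exceed one at small $\Lambda$, so that regime
is empty even as a low energy form. For $\alpha\ge-1$ we split $I$ into
three parts. The region $E>W$ contributes at most $2$. The region
$|\xi|\le E\le W$ gives a positive multiple of $\int_0^WE^{2\alpha+1}dE$.
The region $E<|\xi|$ gives a multiple of
$\int_0^W\xi^{2\alpha+1}d\xi$ times
$\sum_\pm\int_0^Ww_{\pm W}(E)^2dE/E^2$. Hence {\em there is a threshold if
and only if}
\begin{equation}
\alpha>-1\quad\mbox{and}\quad
\int_0^W\frac{dE}{E^2}\,w_{\pm W}(E)^2<\infty .
\end{equation}
The second condition cannot be dropped. It fails for every $\alpha>-1$ if
$A\propto|\xi|^{\alpha+1/2}|x|^{-1/2}$ at $|x|<|\xi|$.

Homogeneity does not improve the constant in Eq.~(\ref{window}). For any
$\alpha>-1$, put the weight $\epsilon|\xi/W|^{1+\alpha}$ at $x=\xi$ and
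share the rest equally between $x=\pm2W$. Since $\sqrt{\chi(T)}$ is a norm
of $G$, it differs from its two-pole value by $O(\epsilon)$ at every
$T\ge0$.

We turn to the low temperature form of $g_c(T)$ for $\alpha>-1$, which
shows where reentrance does occur. Below, $C$ and $\kappa$ are positive
constants independent of $\xi$, $T$ and frequency. We make two
assumptions.
\begin{itemize}
\item[(i)] As in a Luttinger liquid, $A(\xi,x)=0$ for $|x|<c|\xi|$, with
some $c>0$.
\item[(ii)] The Green's function has a scaling limit:
$\Lambda^{-\alpha}G(\Lambda\xi,\Lambda z)\to G_s(\xi,z)\not\equiv0$ as
$\Lambda\to0$, for $\xi\ne0$ and ${\rm Im}\,z\ne0$. Moreover
$|G(\xi,i\omega)|\le C(|\xi|+\omega)^\alpha$ for $\omega>0$.
\end{itemize}
Then $\chi(0)$ is finite. For $-1<\alpha<0$, (ii) follows from (i) and
Eq.~(\ref{hom}), whatever the high energy weight. Indeed, these imply
$w_\xi(E)\le CE^{1+\alpha}$ for all $E$, so that
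\[
|G(\xi,i\omega)|\le C\int_0^\infty\frac{w_\xi(E)\,dE}{(E+|\xi|+\omega)^2}
\le C(|\xi|+\omega)^\alpha .
\]
The weight at $|x|>W$ contributes only $O(\Lambda^{-\alpha})$ to the
limit, and the weight in the window gives a convergent integral.

Put $f_\xi(\omega)=G(\xi,i\omega)G(\xi,-i\omega)$. This function is
analytic for ${\rm Re}\,\omega>0$ and for $|\omega|<c|\xi|$. The factor
$(1+e^{-i\omega/T})^{-1}$ has residue $-iT$ at each $\omega_n$. Enclosing
the positive $\omega_n$ by the rays $\arg\omega=\pm\pi/4$ gives the
Abel--Plana formula
\begin{equation}
\chi_\xi(T)-\chi_\xi(0)=-\frac2\pi\,{\rm Re}\int_L
\frac{f_\xi(\omega)\,d\omega}{1+e^{-i\omega/T}},
\label{AP}
\end{equation}
where $L$ is the ray $\omega=te^{i\pi/4}$, $t\ge0$. We may shift $L$ to
$L_\xi$: $\omega=ic|\xi|/2+te^{i\pi/4}$. The added segment of the
imaginary axis does not contribute, because the integrand is real there
and $d\omega$ is imaginary.

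On either ray put $z=\pm i\omega$ and $\rho=|\xi|+t$. By (i),
$|x-z|\ge\kappa|x-i\rho|$ on the support of $A$. Therefore
\[
|G(\xi,z)-G(\xi,i\rho)|\le C\rho\int\frac{A\,dx}{x^2+\rho^2}
=C\,{\rm Im}\,G(\xi,i\rho),
\]
and (ii) gives $|f_\xi(\omega)|\le C(|\xi|+t)^{2\alpha}$. Also
$|1+e^{-i\omega/T}|\ge\kappa\,e^{{\rm Im}\,\omega/T}$ on both rays.

Now integrate Eq.~(\ref{AP}) over $\xi$, using $L_\xi$, and measure $\xi$
and $\omega$ in units of $T$. After $T^{2+2\alpha}$ is extracted, the
integrand is bounded by $C(|\xi|+t)^{2\alpha}e^{-c|\xi|/2-t/\sqrt2}$,
which is integrable for $\alpha>-1$. Dominated convergence yields
\begin{gather}
\frac1{g_c(T)}=\frac1{g_0}-a\,T^{s}+o(T^s),\qquad s=2(1+\alpha),
\label{law}\\
a=\frac2\pi\int_{-\infty}^\infty d\xi\;{\rm Re}\int_{L_\xi}
\frac{G_s(\xi,i\omega)\,G_s(\xi,-i\omega)}{1+e^{-i\omega}}\,d\omega .
\label{amp}
\end{gather}
This replaces Eq.~(\ref{old}). The exponent is the one found by power
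counting in \cite{B}, but it belongs to a correction to the constant
$1/g_0$. The amplitude depends only on the scaling function.

If $a>0$, a transition line leaves $g_0$ toward larger couplings, with
$T_c\simeq[(1/g_0-1/g)/a]^{1/s}$. If $a<0$, take $g$ slightly below $g_0$.
The normal state is then stable at $T=0$ and unstable at some $T>0$. It is
stable again at high $T$, since $\chi\le W/2T$. The transition is
{\em reentrant}.

For $\alpha<-1/2$ the sign of $a$ is fixed. Here the bound
$(|\xi|+t)^{2\alpha}e^{-t/\sqrt2}$ is integrable, so we may keep the ray
$L$ and integrate over $\xi$ first. By homogeneity
\[
\int d\xi\,G_s(\xi,i\omega)G_s(\xi,-i\omega)=K_s\,\omega^{s-1},\qquad
K_s=\int d\xi\,|G_s(\xi,i)|^2>0,
\]
for $\omega>0$. This continues analytically to $L$, because the bound on
$f_\xi$ holds on all the intermediate rays. Rotating $L$ onto the
imaginary axis, we find
\begin{equation}
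a=\frac2\pi\,K_s\cos\frac{\pi s}{2}\,\Gamma(s)\eta(s),\qquad
\Gamma(s)\eta(s)=\int_0^\infty\frac{y^{s-1}dy}{e^y+1}.
\label{pos}
\end{equation}
Since $0<s<1$, {\em for $-1<\alpha<-1/2$ we have $a>0$ for every scaling
function}. The initial slope is opposite to that of Eq.~(\ref{old}).

The value $-1/2$ cannot be raised. For $-1<\alpha<1$ and $|b|\le1$
consider
\begin{gather}
A_s(\xi,x)=\frac Z\pi\cos\frac{\pi\alpha}2\,
(|x|+b\xi\,{\rm sgn}\,x)\,(x^2-\xi^2)^{(\alpha-1)/2}\,\theta(|x|-|\xi|),
\nonumber\\
G_s(\xi,i\omega)=Z\,(b\xi+i\omega)\,(\xi^2+\omega^2)^{(\alpha-1)/2}.
\label{family}
\end{gather}
The second line follows from the first on combining $x$ with $-x$. For
$b=1$ this is the Luttinger form quoted in \cite{B}, and for $b=0$ the
Green's function vanishes at zero frequency. To satisfy the sum rule we
take $Z>0$ small enough, keep $A_s$ at $|x|\le W$, and share the remaining
weight equally between $x=\pm2W$. For $|z|\le W/2$, the even part of
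$A-A_s$ changes $G$ by $O(|z|)$ and the odd part by $O(|\xi|)$. Since
$\alpha<1$, and $|G|\le1/\omega$ at large $\omega$, both (i) and (ii)
hold.

For $\alpha<-1/2$ an Euler integral gives
\[
K_s=Z^2\,\frac{\sqrt\pi\,\Gamma(-\alpha-\frac12)}{2\,\Gamma(1-\alpha)}\,
(b^2-1-2\alpha).
\]
Inserting this in Eq.~(\ref{pos}) and using the reflection and duplication
formulas, we get
\begin{equation}
a=2^{2\alpha+1}Z^2\,\eta(2\alpha+2)\,
\frac{\Gamma(1+\alpha)}{\Gamma(1-\alpha)}\,(b^2-1-2\alpha).
\label{exact}
\end{equation}
Both this expression and the integral (\ref{amp}) are analytic in $\alpha$
on $(-1,1)$, so they agree on the whole interval. Thus {\em the family
(\ref{family}) has $a<0$, and is reentrant, for $\alpha>(b^2-1)/2$}. This
means $\alpha>0$ for the Luttinger form and $\alpha>-1/2$ for $b=0$. In
between, the exponent alone does not decide the sign.

The role of zeros does not depend on scaling. Let
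$K(\omega)=\int_{-W}^Wd\xi\,|G(\xi,i\omega)|^2$, and suppose that
$K(\omega)\to0$ as $\omega\to0$. Then $m(dE)={\cal P}(dE)/4E$ has the
finite mass $\chi(0)$. For any $B>0$, Eqs.~(\ref{mix}) and (\ref{rep})
give
\begin{align*}
\int_0^Bd\beta\,[\chi(0)-\chi(1/\beta)]
&=B\int m(dE)\,[1-\tanh(BE/2)],\\
\int_0^{1/B}K(\omega)\,d\omega&=\int m(dE)\,h(BE),\qquad
h(v)=\int_0^{1/v}\frac{4t^2\,dt}{(1+t^2)^2}.
\end{align*}
The function $h$ is positive and decays only as $v^{-3}$, so
$1-\tanh(v/2)\le Ch(v)$. The first line is therefore at most
$CB\int_0^{1/B}K\,d\omega$, which tends to zero as $B\to\infty$. Its
integrand is positive at small $\beta$, and must be negative somewhere.
{\em If $K(0^+)=0$, reentrance occurs for some range of couplings.} This
gives a precise form to the qualitative argument of \cite{PLH}.

Finally we extend Eq.~(\ref{main}) in three directions. Throughout,
$0<T_1\le T_2$.

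First, take any instantaneous Hermitian pairing kernel $V_{kk'}$ on a
finite momentum grid, with attraction counted as positive. The linearized
gap equation $\Delta_k=\sum_{k'}V_{kk'}\chi_{k'}(T)\Delta_{k'}$ has the
leading eigenvalue
\[
\lambda(T)=\max_\phi\;
\frac{\sum_{kk'}\phi_k^*V_{kk'}\phi_{k'}}{\sum_k|\phi_k|^2/\chi_k(T)} .
\]
Since $\chi_k(T_2)\le u_*\chi_k(T_1)$ for each $k$, we have
$\lambda(T_2)\le u_*\lambda(T_1)$ whenever $\lambda(T_2)>0$. This covers
$d$-wave pairing, repulsive components, and the interlayer pair tunneling
of \cite{CSAS}. In particular, tunneling between subcritical layers
produces an instability at some temperature only if it brings $\lambda$ to
at least $1/u_*$ as $T\to0$.

Second, translation invariance is not needed. Take finitely many sites or
orbitals $j$, with on-site attractions $V_j>0$ and a spin independent,
real, positive semidefinite spectral matrix $A_{jl}(x)$. Nonmagnetic
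disorder of any strength is allowed. The leading eigenvalue is the maximum
of
\[
\sum_{jl}d_jd_l\;T\sum_n|G_{jl}(i\omega_n)|^2
\]
over real $d$ with $\sum_jd_j^2/V_j=1$. The kernel is nonnegative, so the
maximum is attained at $d_j\ge0$. For such $d$ the matrix
$M_{jl}(x)=\sqrt{d_j}\,A_{jl}(x)\sqrt{d_l}$ is positive semidefinite. In
Eqs.~(\ref{double}) and (\ref{P}), $A(x)A(y)$ is replaced by
${\rm Tr}\,M(x)M(y)\ge0$, and $R(E)^2$ by
${\rm Tr}\,[\int_{|x|>E}M(x)\,dx/x]^2\ge0$. So $P$ is again positive.
Using the maximizer at $T_2$ as a trial vector at $T_1$, we get
$\lambda(T_2)\le u_*\lambda(T_1)$.

Third, consider the ordered phase, which was left aside in \cite{B}. With
the normal self-energy held fixed, the gap equation is $1=g\chi(T,\Delta)$,
where $\chi(T,\Delta)$ is Eq.~(\ref{chi}) with $|G|^2$ replaced by
$f_\Delta=(f_\xi^{-1}+\Delta^2)^{-1}$. For ${\rm Re}\,\omega>0$, $f_\xi$
is the product of the two functions $\int A\,dx/(\omega\pm ix)$, each with
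a positive real part. Hence $f_\xi$ avoids $(-\infty,0]$, and so does
$f_\Delta$. Its principal square root is then analytic with a positive
real part, and $\omega\sqrt{f_\Delta}\to1$ as $\omega\to+\infty$.

By Nevanlinna's theorem \cite{Akh}, a function with these properties
equals $\int\tilde A(x)\,dx/(\omega+ix)$ for some probability measure
$\tilde A$. So at real $\omega$, $f_\Delta$ is the squared modulus of a
Green's function of the form (\ref{G}), and
$\chi(T_2,\Delta)\le u_*\chi(T_1,\Delta)$. Since $\chi(T,\Delta)$
decreases strictly to zero with $\Delta$, there is exactly one positive
solution $\Delta(T,g)$ for $g>g_c(T)$ and none otherwise. Setting
$\Delta=0$ in the latter case, we obtain
\begin{equation}
\Delta(T_2,g)\le\Delta(T_1,u_*g).
\end{equation}
The order parameter never exceeds its value at a lower temperature and a
$20\%$ stronger coupling.

\underline{Conclusion} Positivity of the spectral function determines the
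full set of phase boundaries in the ladder approximation,
Eq.~(\ref{mix}). The reentrance suggested in \cite{B} does occur, but it
is confined to $g_0/u_*\le g\le g_0$, and its slope is limited by
Eq.~(\ref{beta}). Both bounds are optimal. A threshold exists exactly when
$I$ is finite. Under assumptions (i) and (ii) the scaling law takes the
form (\ref{law}), and $\alpha=-1/2$ is the boundary above which its
amplitude can be negative.

We have not treated vertex corrections, retarded interactions, or a
spectral function that changes with temperature. A reentrant window wider
than Eq.~(\ref{window}) would require one of these, or the breaking of
time reversal symmetry, or a pairing structure outside the cases above.

\end{document}
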